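\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Necessary and sufficient conditions for the homogenization\\ of highly oscillating non-periodic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the locally bounded potentials $V$ on $\R^d$, $d\ge2$, for which the equation $-\Delta u^\eps+\eps^{-1}V(\cdot/\eps)u^\eps+\nu u^\eps=f$ homogenizes to an equation with constant coefficients. For perturbed lattices, we replace the rate and summability assumptions of Goudey and Le Bris by a Ces\`aro condition, and we prove that no weaker condition on the correlations suffices. We also answer their question on general sets of points: homogenization holds for all such sets if and only if the profile attached to the points has zero integral and zero first moment.
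\end{abstract}

\section{Introduction}

We study the limit $\eps\to0$ in the Dirichlet problem
\begin{equation}\label{P}
-\Delta u^\eps+V_\eps u^\eps+\nu u^\eps=f\quad\text{in }\Omega,\qquad u^\eps\in H^1_0(\Omega),\qquad V_\eps=\frac1\eps V(\cdot/\eps).
\end{equation}
Here $d\ge2$, $\Omega\subset\R^d$ is bounded and open, $\nu\in\R$, $f\in L^2(\Omega)$, and $V\in L^\infty_{loc}(\R^d)$ is real. We ask for which $V$ there is a constant $\M$ such that $u^\eps$ converges to the solution of
\begin{equation}\label{Pstar}
-\Delta u^*-\M u^*+\nu u^*=f\quad\text{in }\Omega,\qquad u^*\in H^1_0(\Omega).
\end{equation}

Periodic potentials of mean zero have this property \cite[Chapter 1, Section 12]{BLP}. The constant $\M$ is then the average of $|\nabla w|^2$, where the corrector $w$ is the periodic solution of $\Delta w=V$. For stationary, purely imaginary potentials in dimension $d\ge3$, Bal and Zhang \cite{BZ} prove homogenization when the power spectrum integrates $|\xi|^{-2}$, under a regularity assumption. Coercivity is automatic in their problem, whereas for real potentials it is part of the question. For arbitrary deterministic perturbations, Borisov \cite{Bo} relates the convergence of resolvents to that of the coefficients in spaces of multipliers. In our problem $V_\eps$ does not converge as a multiplier when $\M>0$.

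The closest work is that of Goudey and Le Bris \cite{GL}, who give sufficient conditions for potentials built on a perturbed lattice. We give conditions that are necessary and sufficient, first for arbitrary potentials and then for theirs.

\subsection{The non-periodic case: setting and assumptions}

We write $Q=(0,1)^d$, $B_R(x)$ for balls, $B_R=B_R(0)$, and $\|\cdot\|$ for the $L^2$ norm. The Dirichlet eigenvalues of $H_\eps=-\Delta+V_\eps$ and of $-\Delta$ on $\Omega$ are $\lambda_l^\eps(\Omega)$ and $\mu_l(\Omega)$. If $g$ is bounded and $g(\cdot/\eps)$ converges weakly-$\star$ to a constant, this constant is denoted by $\langle g\rangle$.

\paragraph{Perturbed lattices.} The potentials of \cite{GL} are
\begin{equation}\label{lattice}
V=g_{per}+\sum_{k\in\Z^d}\varphi(\cdot-k-Z_k),\qquad \int_Qg_{per}+\int_{\R^d}\varphi=0,
\end{equation}
where $g_{per}$ is $\Z^d$-periodic, $\varphi$ has compact support, and $Z$ is a bounded sequence in $\R^d$. In \cite{GL}, $g_{per}$ is H\"older continuous and $\varphi$ is smooth. We only need them to be bounded. Assumption (A3) of \cite{GL} is the existence of pair correlations: for each continuous $\Phi$ and each $l\in\Z^d$, there is a constant $C_{\Phi,l}$ such that
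\begin{equation}\label{A}\tag{A}
\lim_{\eps\to0}\frac{\eps^d}{|B|}\sum_{k\in B/\eps}\Phi(Z_k,Z_{k+l})=C_{\Phi,l}\quad\text{for every ball }B.
\end{equation}
It implies that $Z$ has an average $\langle Z\rangle$ and covariances.

Theorems 1--3 of \cite{GL} need two further assumptions. Assumption (A2.b) requires the empirical covariances to converge at the rate $o(1/|\ln\eps|)$, uniformly for $|l|\le1/\delta(\eps)$, where $\delta(\eps)=o(\eps)$. Assumption (A2.c) requires the convergence of a singular lattice sum of the covariances. We use neither. Let $\overline Z=Z-\langle Z\rangle$ and let $c_l$ be the average of $\overline Z_k\cdot\overline Z_{k+l}$. The relevant quantity turns out to be
\begin{equation}\label{alpha}
\alpha(Z)=\lim_{L\to\infty}\frac1{|B_L|}\sum_{|l|\le L}c_l .
\end{equation}
This limit exists and is nonnegative, because $(c_l)$ is positive definite.

\paragraph{General sets of points.} Following Blanc, Le Bris and Lions \cite{BLL}, we call $X\subset\R^d$ \emph{admissible} if it has the following three properties. The number of its points in a unit ball is uniformly bounded. Every ball of some fixed radius meets it. Finally, for all $n\ge0$ and $\Phi\in C_c((\R^d)^n)$, the limit
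\begin{equation}\label{adm}
\lim_{\eps\to0}\frac{\eps^d}{|B|}\sum_{x_0\in X\cap B/\eps}\ \sum_{x_1,\dots,x_n\in X}\Phi(x_1-x_0,\dots,x_n-x_0)
\end{equation}
exists and does not depend on the ball $B$. As in \eqref{A}, we use all balls and not only centered ones. The case $n=0$ defines the density $\rho$ of $X$, and the associated potential of mean zero is
\begin{equation}\label{VX}
V_X=\sum_{x\in X}\varphi(\cdot-x)-\rho\int_{\R^d}\varphi .
\end{equation}
The homogenization of \eqref{P} for the sets of \cite{BLL} is stated as an open question in \cite[Section~1.1]{GL}.

\paragraph{Arbitrary potentials.} We say that $V$ \emph{homogenizes with constant $\M$} if, for every $\Omega$ and $\nu$ such that
\begin{equation}\label{NR}
\mu_l(\Omega)-\M+\nu\neq0\quad\text{for all }l,
\end{equation}
problem \eqref{P} is uniquely solvable for small $\eps$ and $u^\eps\to u^*$ in $L^2(\Omega)$, uniformly for $\|f\|\le1$. We say that $V$ \emph{has two limits} if this holds along two sequences of values of $\eps$ tending to $0$, with two different constants. In that case $u^\eps$ has no limit, whenever $f\ne0$ and \eqref{NR} holds for both constants.

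We call $V$ \emph{stable} if $\inf_{\eps>0}\lambda_1^\eps(B_R)>-\infty$ for every $R$. Only small $\eps$ matter here, since $V_\eps$ is uniformly bounded on $B_R$ for $\eps\ge\eps_0>0$.

A \emph{corrector pair} on a ball $B$, with constant $\M$, is a family $(y_\eps,z_\eps)$ such that
\begin{equation}\label{pair}
\begin{gathered}
y_\eps\to1\ \text{ strongly in }H^1(B),\qquad z_\eps\wto0\ \text{ weakly in }H^1(B),\\
\Delta z_\eps-V_\eps y_\eps\to0\quad\text{and}\quad V_\eps z_\eps\to-\M\quad\text{strongly in }H^{-1}(B).
\end{gathered}
\end{equation}
In the periodic case $y_\eps=1$ and $z_\eps=\eps w(\cdot/\eps)$. The factor $y_\eps$ allows one to discard the potential on a set of vanishing capacity.

\subsection{Main results}

The first result assumes no structure on $V$, and no lower bound on the spectrum of $H_\eps$.

\begin{theorem}\label{T1}
Let $V\in L^\infty_{loc}(\R^d)$ and $\M\in\R$. The following are equivalent.
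\begin{itemize}
\item[(i)] $V$ homogenizes with constant $\M$.
\item[(ii)] There is one $\nu\in\R$ such that, on every ball $\Omega$ satisfying \eqref{NR}, problem \eqref{P} is uniquely solvable for small $\eps$, and $u^\eps\wto u^*$ weakly in $L^2(\Omega)$ for each $f$.
\item[(iii)] $V$ is stable and has a corrector pair with constant $\M$ on every ball.
\end{itemize}
In that case $\M\ge0$, $|\nabla z_\eps|^2\to\M$ in the sense of distributions, and $\lambda_l^\eps(\Omega)\to\mu_l(\Omega)-\M$ for all $l$ and $\Omega$. Moreover, under \eqref{NR}, any corrector pair on a ball containing $\Omega$ satisfies
\begin{equation}\label{H1}
\limsup_{\eps\to0}\|u^\eps-(1+z_\eps)\phi\|_{H^1(\Omega)}\le C\|u^*-\phi\|_{H^1(\Omega)}\qquad\text{for all }\phi\in\D(\Omega).
\end{equation}
\end{theorem}

Neither stability nor the factor $y_\eps$ can be removed from (iii), see Remark \ref{rem1}. Both disappear if $V$ and $-V$ are considered together. The criterion then involves a single Poisson problem. Define
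\begin{equation}\label{w}
\Delta w_\eps=V_\eps\ \text{ in }B_2,\qquad w_\eps\in H^1_0(B_2),\qquad w_{\eps,R}=R\,w_{\eps/R}(\cdot/R),
\end{equation}
so that $\Delta w_{\eps,R}=V_\eps$ in $B_{2R}$.

\begin{theorem}\label{T2}
Let $V\in L^\infty_{loc}(\R^d)$ and $\M\in\R$. The following are equivalent.
\begin{itemize}
\item[(i)] $V$ and $-V$ both homogenize with constant $\M$.
\item[(ii)] $V$ homogenizes with constant $\M$, and $-V$ is stable.
\item[(iii)] $w_\eps\wto0$ in $H^1(B_2)$, and
\begin{equation}\label{mult}
\sup\Big\{\Big|\int\big(|\nabla w_\eps|^2-\M\big)u^2\Big|\ :\ u\in H^1_0(B_1),\ \|\nabla u\|\le1\Big\}\longrightarrow0 .
\end{equation}
\end{itemize}
Suppose that $V=\dv F$ with $F$ bounded, as is the case for \eqref{lattice} with any bounded $Z$. Then $V$ homogenizes with constant $\M$ if and only if
\begin{equation}\label{GLcor}
w_\eps\to0\ \text{ in }L^\infty(B_2),\qquad|\nabla w_\eps|^2\wto\M\ \text{ in }L^p(B_1)\text{ for all }p<\infty .
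\end{equation}
In that case $u^\eps-u^*-u^*w_{\eps,R}\to0$ in $H^1(\Omega)$, whenever $\overline\Omega\subset B_R$ and \eqref{NR} holds.
\end{theorem}

Condition \eqref{GLcor} gives the conclusion of \cite[Theorem 1]{GL}, with $W_{\eps,R}=\eps^{-1}w_{\eps,R}(\eps\,\cdot)$. That conclusion is therefore necessary for homogenization, as well as sufficient.

We next compute $\M$. We say that $V\in L^\infty(\R^d)$ \emph{has correlations} if $\gamma(h)=\langle V\,V(\cdot+h)\rangle$ exists for almost every $h$. The function $\gamma$ is bounded and of positive type. By Bochner's theorem, $\gamma(h)=\int e^{ih\cdot\xi}\,d\sigma(\xi)$ almost everywhere, for a finite positive measure $\sigma$. For $\tau>0$, let $w^\tau_\eps$ be defined as $w_\eps$, with $V$ replaced by its low-frequency part $\tau^2(\tau^2-\Delta)^{-1}V$. We introduce two numbers in $[0,\infty]$:
\[
\E(V)=\int_{\R^d}\frac{d\sigma(\xi)}{|\xi|^2},\qquad
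\E_0(V)=\liminf_{\tau\to0}\ \limsup_{\eps\to0}\fint_{B_2}|\nabla w_\eps^\tau|^2 .
\]
The first is the Coulomb energy of $V$ per unit volume. It is the homogenized coefficient of \cite{BZ}; see \cite{HL} for the Coulomb energy of point processes. The second is the energy carried by wavelengths much larger than $1$, which the correlations do not determine.

\begin{theorem}\label{T3}
Let $V\in L^\infty(\R^d)$ have correlations.
\begin{itemize}
\item[(a)] If $V$ homogenizes with constant $\M$, then $\E(V)\le\M$. In particular $\E(V)$ is finite.
\item[(b)] If moreover $-V$ is stable, then $\M=\E(V)+\E_0(V)$.
\item[(c)] If $V$ is stable and $\E_0(V)=0$, then $V$ homogenizes with constant $\E(V)$.
\end{itemize}
\end{theorem}

For perturbed lattices, this leads to the exact condition on the constants $C_{\Phi,l}$ that guarantees homogenization.

\begin{theorem}\label{T4}
Let $V$ be given by \eqref{lattice}, where $Z$ is bounded and satisfies \eqref{A}.
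\begin{itemize}
\item[(a)] If $\alpha(Z)\int\varphi=0$, then $V$ homogenizes with constant $\M=\E(V)$, and \eqref{GLcor} holds.
\item[(b)] If $\alpha(Z)\int\varphi\ne0$, there is a bounded sequence $Z'$, satisfying \eqref{A} with the same constants $C_{\Phi,l}$, whose potential has two limits.
\end{itemize}
\end{theorem}

Assumptions \eqref{A} and (A2.b) imply $\alpha(Z)=0$, and the converse is false (Section \ref{sec:ex}). Hence part (a), together with Theorem \ref{T2}, strictly extends Theorems 1--3 of \cite{GL}. The last result answers the question on general sets.

\begin{theorem}\label{T5}
Let $\varphi$ be bounded with compact support. If $\int\varphi=0$ and $\int x\varphi=0$, then $V_X$ homogenizes with constant $\E(V_X)$ for every admissible set $X$. Otherwise there is a uniformly discrete admissible set $X$ such that $V_X$ has two limits.
\end{theorem}

The necessity statements rest on one observation. After a dilation, replacing $\eps$ by $t\eps$ amounts to replacing $V_\eps$ by $tV_\eps$. Homogenization thus gives information on the whole family $-\Delta+tV_\eps$, $t>0$, and comparing its members produces the corrector. The other tools are known: oscillating test functions and laminates (see \cite{Ta}), the regularized corrector of \cite{PV}, and a theorem of Maz'ya and Verbitsky \cite{MV}. Working with an $\eps$-dependent corrector on a ball follows \cite{GL}.

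Section \ref{sec:prelim} contains preliminary lemmas and examples. Theorems \ref{T1} and \ref{T2} are proved in Section~\ref{sec:arb}, Theorem \ref{T3} in Section \ref{sec:cor}, and Theorems \ref{T4} and \ref{T5} in Section \ref{sec:pts}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Scaling and coercivity}

For $t>0$, set $a^t_\eps(u,v)=\int(\nabla u\cdot\nabla v+tV_\eps uv)$ and $a_\eps^t(u)=a_\eps^t(u,u)$. Since $V_{t\eps}(tx)=t^{-1}V_\eps(x)$, a change of variables gives
\begin{equation}\label{scal}
\inf_{u\in H^1_0(\Omega)\setminus\{0\}}\frac{a^t_\eps(u)}{\|u\|^2}=t^2\lambda_1^{t\eps}(t\Omega).
\end{equation}
If $V$ is stable, the choice $t=1/\delta$ shows that, for all $\delta,R>0$,
\begin{equation}\label{coer}
\int V_\eps u^2\ge-\delta\|\nabla u\|^2-C_{\delta,R}\|u\|^2\qquad\text{for all }u\in H^1_0(B_R),\ \eps>0 .
\end{equation}

If $V=\dv F$ with $F$ bounded, then $|\int V_\eps u^2|\le2\|F\|_{L^\infty}\|u\|\,\|\nabla u\|$, so both $V$ and $-V$ are stable. The potentials \eqref{lattice} are of this form, by the next lemma applied to $g_{per}1_Q+\varphi(\cdot-Z_k)$.

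\begin{lemma}\label{Ldiv}
Let $\psi$ be bounded, supported in $[-A,A]^d$, and of zero integral. Then $\psi=\dv b$, where $b$ is supported in the same cube, $\|b\|_{L^\infty}\le C_A\|\psi\|_{L^\infty}$, and $\int b=-\int x\psi$.
\end{lemma}

\begin{proof}
On the cube, let $\psi_j$ be the average of $\psi$ in the first $j$ variables, and extend it by zero. Thus $\psi_0=\psi$ and $\psi_d=0$. Take $b_j=\int_{-\infty}^{x_j}(\psi_{j-1}-\psi_j)\,dx_j$. The last identity is an integration by parts.
\end{proof}

\subsection{Passing to the limit}

Lemmas \ref{Lcomp} and \ref{Lpair} below remain true, with the same proofs, if $\eps$ is restricted to a sequence tending to $0$.

\begin{lemma}\label{Lcomp}
Let $V$ be stable, and assume the following property on $\Omega$.
\begin{itemize}
\item[(I)] If $\eps_n\to0$, $v_n\wto v$ in $H^1_0(\Omega)$ and $H_{\eps_n}v_n\wto g$ in $L^2(\Omega)$, then $-\Delta v-\M v=g$.
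\end{itemize}
Then, under \eqref{NR} and for small $\eps$, the inverse $(H_\eps+\nu)^{-1}$ exists and is uniformly bounded from $H^{-1}(\Omega)$ to $H^1_0(\Omega)$. It converges to $(-\Delta-\M+\nu)^{-1}$ in the operator norm of $L^2(\Omega)$. Moreover $\lambda_l^\eps(\Omega)\to\mu_l(\Omega)-\M$ for every $l$.
\end{lemma}

\begin{proof}
Suppose that $\eps_n\to0$, $\|v_n\|=1$ and $(H_{\eps_n}+\nu)v_n\to0$ in $L^2$. By \eqref{coer}, $v_n$ is bounded in $H^1_0$. Rellich's theorem and (I) then give a nonzero element of the kernel of $-\Delta-\M+\nu$, contrary to \eqref{NR}. Hence the self-adjoint operator $H_\eps+\nu$ has a uniformly bounded inverse on $L^2$ for small $\eps$. By \eqref{coer}, the inverse is uniformly bounded from $L^2$ to $H^1_0$. By duality it is so from $H^{-1}$ to $L^2$, and by \eqref{coer} again from $H^{-1}$ to $H^1_0$.

If $f_n\wto f$ in $L^2$, then (I) shows that $(H_{\eps_n}+\nu)^{-1}f_n\to(-\Delta-\M+\nu)^{-1}f$ strongly in $L^2$. As the limit operator is compact, this gives convergence in norm. For large $\nu$ all these operators are positive and compact, so their eigenvalues converge by the min-max principle.
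\end{proof}

\begin{lemma}\label{Lpair}
Let $V$ be stable, and let $(y_\eps,z_\eps)$ be a corrector pair on a ball $B\supset\Omega$. Then (I) holds, \eqref{H1} holds under \eqref{NR}, and $|\nabla z_\eps|^2\to\M$ in $\D'(B)$.
\end{lemma}

\begin{proof}
Set $U_\eps=y_\eps+z_\eps$. By \eqref{pair}, $U_\eps\wto1$ in $H^1(B)$ and $H_\eps U_\eps\to-\M$ in $H^{-1}(B)$. Let $\phi\in\D(\Omega)$. Since $L^2$ embeds compactly in $H^{-1}$,
\[
H_\eps(\phi U_\eps)=\phi H_\eps U_\eps-2\nabla\phi\cdot\nabla U_\eps-U_\eps\Delta\phi\longrightarrow-\Delta\phi-\M\phi\quad\text{strongly in }H^{-1}(\Omega).
\]
Passing to the limit in $\langle H_{\eps_n}v_n,\phi U_{\eps_n}\rangle=\langle H_{\eps_n}(\phi U_{\eps_n}),v_n\rangle$ gives (I). We also obtain
\[
(H_\eps+\nu)(u^\eps-\phi U_\eps)\to(-\Delta-\M+\nu)(u^*-\phi)\quad\text{in }H^{-1}(\Omega).
\]
Since $\phi(y_\eps-1)\to0$ in $H^1$, Lemma \ref{Lcomp} gives \eqref{H1}. Finally, for $\phi\in\D(B)$,
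\[
\int\phi|\nabla z_\eps|^2=-\langle\Delta z_\eps,\phi z_\eps\rangle+o(1)=-\langle V_\eps z_\eps,\phi y_\eps\rangle+o(1)\longrightarrow\M\int\phi.\qedhere
\]
\end{proof}

The next lemma needs no integrability of $\nabla w_\eps$ beyond the exponent $2$.

\begin{lemma}\label{LL1}
Let $V$ be stable. If $w_\eps\wto0$ in $H^1(B_2)$ and $|\nabla w_\eps|^2\wto\M$ weakly in $L^1(B_2)$, then $V$ homogenizes with constant $\M$.
\end{lemma}

\begin{proof}
We verify (I). Choose $R$ with $\Omega\subset B_R$ and set $w_n=w_{\eps_n,R}$. These functions satisfy the assumptions on $B_{2R}$. By the Dunford--Pettis theorem, $|\nabla w_n|^2$ is equi-integrable. Let $\tilde w_n$ be the truncation of $w_n$ at the levels $\pm\|w_n\|^{1/2}$. It differs from $w_n$ on a set of measure at most $\|w_n\|$, which tends to $0$. Hence $\tilde w_n\to0$ uniformly and $\nabla(w_n-\tilde w_n)\to0$ in $L^2$.

Fix $\phi\in\D(\Omega)$ and $k\ge1$. Let $h:\R\to[0,1]$ be smooth, equal to $1$ on $[-k,k]$ and to $0$ outside $[-2k,2k]$, with $|h'|\le2/k$. We test $H_{\eps_n}v_n$ with $\theta_n=\phi(1+\tilde w_n)h(v_n)$. Since $v_n\theta_n$ is bounded in $H^1_0$,
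\[
\int g\phi h(v)=\int\nabla v_n\cdot\nabla\theta_n-\int\nabla\tilde w_n\cdot\nabla(v_n\theta_n)+o(1).
\]
We expand the gradients and replace the undifferentiated factors $1+\tilde w_n$ by $1$, at a cost $o(1)$. The two terms $\phi h(v_n)\nabla v_n\cdot\nabla\tilde w_n$ cancel, and the right-hand side becomes
\[
\int h(v_n)\big(\nabla v_n\cdot\nabla\phi-v_n\nabla\tilde w_n\cdot\nabla\phi-\phi v_n|\nabla\tilde w_n|^2\big)
+\int\phi h'(v_n)\big(|\nabla v_n|^2-v_n\nabla\tilde w_n\cdot\nabla v_n\big)+o(1).
\]
The functions $h(v_n)$ and $v_nh(v_n)$ are bounded and converge in measure. By equi-integrability, the first integral tends to $\int h(v)(\nabla v\cdot\nabla\phi-\M v\phi)$. The second is bounded by $C/k+C\|\nabla w_n\|_{L^2(\{|v_n|\ge k\})}$, which tends to $0$ as $k\to\infty$, uniformly in $n$. Letting $n\to\infty$ and then $k\to\infty$ proves (I), and Lemma \ref{Lcomp} concludes.
\end{proof}

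\subsection{Examples of sequences $Z$}\label{sec:ex}

\textbf{1)} \emph{The sequences of \cite{GL} have $\alpha(Z)=0$.} By (A2.b), uniformly for $|l|\le1/\eps$,
\[
c_l=\frac{\eps^d}{|B_1|}\sum_{k\in B_1/\eps}\overline Z_k\cdot\overline Z_{k+l}+o(1).
\]
The functions $x\mapsto\eps^d\sum_{j\in B_1(x)/\eps}\overline Z_j$ tend to $0$ pointwise by \eqref{A}. They are uniformly Lipschitz up to an error $O(\eps)$, so they tend to $0$ uniformly on $B_1$. Averaging the above identity over $|l|\le1/\eps$ gives $\alpha(Z)=0$. The logarithmic rate was not used.

\textbf{2)} \emph{Sequences without a rate.} Every sequence tending to $0$ at infinity satisfies \eqref{A}, with $\alpha(Z)=0$. For $Z_k=e_1/\ln\ln(20+|k|)$, the empirical variance is of order $(\ln|\ln\eps|)^{-2}$, so (A2.b) fails. By the ergodic theorem, almost every realization of a bounded stationary ergodic sequence also satisfies \eqref{A} with $\alpha(Z)=0$. No mixing is needed.

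\textbf{3)} \emph{A sequence with $\alpha(Z)>0$.} Let $a=e_1/4$ and
\begin{equation}\label{slow}
Z_k=(-1)^{\lfloor\sqrt{|k|}\rfloor}a .
\end{equation}
Each of the values $\pm a$ occupies asymptotically half of $B/\eps$. For fixed $l$, we have $Z_{k+l}=Z_k$ outside a set of density zero. Hence \eqref{A} holds with $C_{\Phi,l}=\frac12\big(\Phi(a,a)+\Phi(-a,-a)\big)$, and $\alpha(Z)=|a|^2$.

\section{Corrector equation: arbitrary potentials}\label{sec:arb}

For fixed $\nu$ and $\M$, condition \eqref{NR} holds on all balls whose radius lies outside a countable set. We call these balls \emph{nonresonant}.

\subsection{Well-posedness implies stability}

\begin{prop}\label{Pstab}
Fix $\nu$ and $\M$. Assume that on every nonresonant ball, \eqref{P} is uniquely solvable for all sufficiently small $\eps$. Then $V$ is stable.
\end{prop}

\begin{proof}
Call a point $x$ \emph{singular} if $\liminf_{\eps\to0}\lambda_1^\eps(B_r(x))=-\infty$ for every $r>0$. For a smooth partition of unity $\sum\eta_j^2=1$, we have the localization formula
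\[
a^1_\eps(u)=\sum_ja_\eps^1(\eta_ju)-\int\sum_j|\nabla\eta_j|^2u^2 .
\]
It shows that $\inf_{\eps>0}\lambda_1^\eps(\Omega)>-\infty$ if $\overline\Omega$ contains no singular point. It is thus enough to show that no point is singular.

\textbf{Step 1: points $x\neq0$.} Let $\Omega$ be a nonresonant ball. The map $\eps\mapsto V_\eps$ is continuous from $(0,\infty)$ to $L^d(\Omega)$. By the Sobolev inequality and the min-max principle, each $\lambda_l^\eps(\Omega)$ is continuous in $\eps$. For small $\eps$, none of them equals $-\nu$. The number of eigenvalues below $-\nu$ is therefore a finite constant $N(\Omega)$ for small $\eps$. If the center of $\Omega$ is singular, then $N(\Omega)\ge1$.

For $t\ge1$ we have $a_\eps^t(u)\le ta^1_\eps(u)$, so \eqref{scal} gives $\lambda_1^{t\eps}(t\Omega)\le t^{-1}\lambda_1^\eps(\Omega)$ for every $\Omega$. If $x\ne0$ is singular, then so is every point of the segment $[x,2x]$. Take a nonresonant ball $\Omega$ containing this segment. Inside it, take $N(\Omega)+1$ disjoint nonresonant balls centered on the segment. For all small $\eps$, each of them supports a function $u$ with $a_\eps^1(u)<-\nu\|u\|^2$. The min-max principle gives $N(\Omega)\ge N(\Omega)+1$, a contradiction.

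\textbf{Step 2: the origin.} Let $S=\{1/2<|x|<2\}$. By Step 1, $\int V_\eps u^2\ge-\|\nabla u\|^2-C\|u\|^2$ for all $u\in H^1_0(S)$ and all $\eps>0$. Since $V_\eps(rx)=r^{-1}V_{\eps/r}(x)$, it follows that
\[
\int V_\eps u^2\ge-r\|\nabla u\|^2-\frac Cr\|u\|^2\qquad\text{for all }u\in H^1_0(rS),\ r>0,\ \eps>0 .
\]
Choose $\eta_j\in\D(2^jS)$, $j\in\Z$, with $\sum\eta_j^2=1$ outside the origin and $|\nabla\eta_j|\le C2^{-j}$. We apply the last inequality to $\eta_ju$ and sum over $j$. This gives
\[
\int V_\eps u^2\ge-C_1\int\Big(|x|\,|\nabla u|^2+\frac{u^2}{|x|}\Big)\qquad\text{for all }u\in\D(\R^d),\ \eps>0.
\]
The identity $\dv(x/|x|)=(d-1)/|x|$ yields $\int u^2/|x|\le\frac2{d-1}\|u\|\,\|\nabla u\|$. If $C_1r\le1/2$, we conclude that $a_\eps^1(u)\ge-C\|u\|^2$ on $H^1_0(B_r)$. The origin is not singular.
\end{proof}

\subsection{Existence of a corrector and proof of Theorem \ref{T1}}

\begin{prop}\label{Pnec}
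Under assumption (ii) of Theorem \ref{T1}, there is a corrector pair with constant $\M$ on every ball $B_R$.
\end{prop}

\begin{proof}
By Proposition \ref{Pstab}, $V$ is stable. Choose $B=B_{R'}$, with $R'>R$, such that $tB$ is nonresonant for every rational $t>0$. Choose $\phi\in\D(B)$ equal to $1$ on $B_R$, and set $D=\|\nabla\phi\|^2$ and $m=\M\|\phi\|^2$. Below, $s$ and $t$ are positive rationals. All limits are taken as $\eps\to0$, and the index $\eps$ is mostly omitted.

\textbf{Step 1: a solution for each coupling constant.} Consider \eqref{P} on $tB$, with parameter $t\eps$ and with $f=(-\Delta-\M+\nu)[\phi(\cdot/t)]$. The solutions converge weakly in $L^2$ to $\phi(\cdot/t)$. They are therefore bounded in $L^2$ for small $\eps$, hence in $H^1_0$ by \eqref{coer}, and they converge strongly in $L^2$. Composing them with $x\mapsto tx$, we obtain functions $u^t$ such that
\begin{equation}\label{ut}
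u^t\wto\phi\ \text{ in }H^1_0(B),\qquad(-\Delta+tV_\eps)u^t\to-\Delta\phi-t^2\M\phi\ \text{ in }L^2(B).
\end{equation}
Set $v^t=(u^t-\phi)/t$. For all $s$ and $t$, we deduce
\begin{equation}\label{ats}
a^t(u^t,u^s)=D-t^2m+o(1),\qquad\int\nabla u^t\cdot\nabla u^s=D+st\int\nabla v^t\cdot\nabla v^s+o(1).
\end{equation}

\textbf{Step 2: $v^t$ is asymptotically independent of $t$.} We use the identity
\begin{equation}\label{elim}
s\,a^t(u,v)-t\,a^s(u,v)=(s-t)\int\nabla u\cdot\nabla v .
\end{equation}
Applied to $(u^t,u^s)$ and combined with \eqref{ats}, it gives
\begin{equation}\label{cross}
\int\nabla v^t\cdot\nabla v^s\to m\qquad\text{if }s\ne t.
\end{equation}
Applied to $(u^t,u^t)$, it gives $a^s(u^t)=D-stm-t(s-t)\|\nabla v^t\|^2+o(1)$. Both $a^s(u^s,u^t)$ and $a^s(u^s)$ tend to $D-s^2m$. Therefore
\[
a^s(u^t-u^s)=(s-t)\big(sm-t\|\nabla v^t\|^2\big)+o(1).
\]
By stability and \eqref{scal}, the left-hand side is at least $-C_s\|u^t-u^s\|^2$, which tends to $0$. For $s>t$ we get $\limsup\|\nabla v^t\|^2\le sm/t$. Letting $s$ decrease to $t$ gives $\limsup\|\nabla v^t\|^2\le m$. Together with \eqref{cross}, this proves that $\|\nabla v^1-\nabla v^2\|\to0$.

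\textbf{Step 3: the pair.} With $u^1,u^2$ the functions corresponding to $t=1,2$, set
\[
y=2u^1-u^2=\phi+2(v^1-v^2),\qquad z=u^2-u^1 .
\]
Then $y\to1$ strongly and $z\wto0$ weakly in $H^1(B_R)$. In particular $\Delta y\to0$ in $H^{-1}(B_R)$. Since $u^1=y+z$ and $u^2=y+2z$, \eqref{ut} gives, in $H^{-1}(B_R)$,
\[
-\Delta z+V_\eps y+V_\eps z\to-\M,\qquad-\Delta z+V_\eps y+2V_\eps z\to-2\M .
\]
Subtracting yields $V_\eps z\to-\M$, and then $\Delta z-V_\eps y\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Clearly (i) implies (ii). Propositions \ref{Pstab} and \ref{Pnec} show that (ii) implies (iii). Lemmas \ref{Lcomp} and \ref{Lpair} show that (iii) implies (i) and the remaining assertions.
\end{proof}

\begin{remark}\label{rem1}
Let $V$ be the indicator function of $\bigcup_{j\ge2}B_{4^j/j}(4^je_1)$. For fixed $0<r<R$, the support of $V_\eps$ in $B_R\setminus B_r$ is covered by a bounded number of balls whose radii tend to $0$. Points have zero capacity, so there are functions $y_\eps\to1$ in $H^1(B_R)$ with $V_\eps y_\eps=0$. Thus $(y_\eps,0)$ is a corrector pair with $\M=0$, for $V$ and for $-V$. Since $V\ge0$, it is stable and it homogenizes. However $\int_{B_2}V_\eps\ge c\,4^jj^{-d}$ for $\eps=4^{-j}$. Hence $V$ has no corrector pair with $y_\eps=1$ on $B_3$, and $-V$ is not stable.
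\end{remark}

\subsection{Proof of Theorem \ref{T2}}

A function $q\in L^1_{loc}(\R^d)$ is \emph{infinitesimally form bounded} if, for each $\delta>0$, there is $C_\delta$ such that $|\int qu^2|\le\delta\|\nabla u\|^2+C_\delta\|u\|^2$ for all $u\in\D(\R^d)$. We use the following result of Maz'ya and Verbitsky \cite[Theorem II]{MV}: \emph{if $d\ge2$ and $q$ is infinitesimally form bounded, then so is $|\nabla g|^2+|g|$, where $g=(1-\Delta)^{-1}q$.}

\begin{proof}[Proof of Theorem \ref{T2}]
By Theorem \ref{T1}, (i) implies (ii).

\textbf{Step 1: (iii) implies (i).} By scaling, $w=w_{\eps,R}$ tends weakly to $0$ in $H^1(B_{2R})$ and satisfies \eqref{mult} on $B_R$. For $u\in H_0^1(B_R)$,
\[
\Big|\int V_\eps u^2\Big|\le2\|\nabla u\|\,\|u\nabla w\|\le\Big(\frac12+o(1)\Big)\|\nabla u\|^2+2\M\|u\|^2 .
\]
So $V$ and $-V$ are stable. Let $r<R$, and let $\eta\in\D(B_R)$ be equal to $1$ on $B_r$. Polarizing \eqref{mult}, with one factor equal to $\eta$, gives $|\nabla w|^2\to\M$ in $H^{-1}(B_r)$. Taking $u=\eta w$ gives $w\nabla w\to0$ in $L^2(B_r)$. Hence
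\[
V_\eps w=\dv(w\nabla w)-|\nabla w|^2\to-\M\quad\text{in }H^{-1}(B_r).
\]
Thus $(1,\pm w)$ is a corrector pair for $\pm V$ on $B_r$, and Theorem \ref{T1} applies.

\textbf{Step 2: (ii) implies weak convergence.} Applying \eqref{coer} to $V$ and to $-V$ gives
\begin{equation}\label{two}
\Big|\int V_\eps u^2\Big|\le\delta\|\nabla u\|^2+C_\delta\|u\|^2\qquad\text{for all }u\in H^1_0(B_3),\ \eps,\delta>0.
\end{equation}
By polarization, multiplication by $V_\eps$ is uniformly bounded from $H^1_0(B_3)$ to $H^{-1}(B_3)$. Let $(y_\eps,z_\eps)$ be a corrector pair on $B_3$. Using a cutoff, we get $V_\eps(y_\eps-1)\to0$ in $H^{-1}(B_2)$, and so $\Delta(w_\eps-z_\eps)\to0$ in $H^{-1}(B_2)$. It follows that $w_\eps\wto0$ in $H^1_0(B_2)$. Caccioppoli's inequality then gives $w_\eps-z_\eps\to0$ in $H^1(B_1)$. By Lemma \ref{Lpair}, $|\nabla w_\eps|^2\to\M$ in $\D'(B_1)$.

\textbf{Step 3: (ii) implies \eqref{mult}.} Let $\eps_n\to0$, and let $\eta\in\D(B_3)$ be equal to $1$ on $B_2$. By \eqref{two}, the function
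\[
q=\sum_n(\eta^2V_{\eps_n})(\cdot-10ne_1)
\]
is infinitesimally form bounded. So is $|\nabla g|^2+|g|$, with $g=(1-\Delta)^{-1}q$. Testing with cutoff functions gives $\int_{B_r(x)}(|\nabla g|^2+|g|)\le Cr^{d-2}$ for all $x$ and all $r\le5$. By the Poincar\'e and John--Nirenberg inequalities, the translates $g_n=g(\cdot+10ne_1)$ are bounded in $H^1(B_2)$ and in $L^p(B_2)$ for every $p<\infty$. Since $\Delta(w_{\eps_n}+g_n)=g_n$ in $B_2$, interior elliptic estimates bound $\nabla(w_{\eps_n}+g_n)$ in $L^\infty(B_1)$. Setting $h_n=|\nabla w_{\eps_n}|^2-\M$, we obtain, for every $\delta>0$ and uniformly in $n$,
\[
\int|h_n|u^2\le\delta\|\nabla u\|^2+C'_\delta\|u\|^2\qquad\text{for all }u\in H^1_0(B_1).
\]
Let $u_n\wto u$ in $H^1_0(B_1)$. This estimate gives $\int|h_n|(u_n-u)^2\to0$. By the Cauchy--Schwarz inequality, $\int h_n(u_n^2-u^2)\to0$. Also $\int h_nu^2\to0$, by Step 2, the same estimate and the density of $\D(B_1)$. Thus $\int h_nu_n^2\to0$, which proves \eqref{mult} by weak compactness.

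\textbf{Step 4: the case $V=\dv F$.} Here $-V$ is stable, so homogenization of $V$ is equivalent to (iii). By the Calder\'on--Zygmund estimates, $w_\eps$ is bounded in $W^{1,p}(B_2)$ for all $p<\infty$. Its weak convergence to $0$ is thus equivalent to uniform convergence. The squares of the functions $u$ in \eqref{mult} form a relatively compact subset of $L^s(B_1)$ for some $s>1$. So \eqref{mult} is equivalent to the weak convergence in \eqref{GLcor}. Finally, multiplication by $1+w_{\eps,R}$ is uniformly bounded on $H^1_0(\Omega)$. We may therefore let $\phi\to u^*$ in \eqref{H1}, for the pair $(1,w_{\eps,R})$ of Step 1.
\end{proof}

\section{Corrector equation: potentials with correlations}\label{sec:cor}

\subsection{Proof of Theorem \ref{T3}}

Let $G_\tau\in W^{1,1}(\R^d)$ be the kernel of $(\tau^2-\Delta)^{-1}$ and let $g_\tau=G_\tau*V$. This function is bounded and Lipschitz, and $\tau^2g_\tau=V+\Delta g_\tau$. Averages are translation invariant, so dominated convergence gives
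\begin{equation}\label{spec}
\langle Vg_\tau\rangle=\int\frac{d\sigma(\xi)}{\tau^2+|\xi|^2},\qquad
\langle|\nabla g_\tau|^2\rangle=\int\frac{|\xi|^2\,d\sigma(\xi)}{(\tau^2+|\xi|^2)^2},\qquad
\langle g_\tau^2\rangle=\int\frac{d\sigma(\xi)}{(\tau^2+|\xi|^2)^2}.
\end{equation}
Cutting off $\eps g_\tau(\cdot/\eps)$ in a layer of width $\eps$ along $\partial B_2$, we obtain $\theta_\eps\in H^1_0(B_2)$ such that $\nabla\theta_\eps-(\nabla g_\tau)(\cdot/\eps)\to0$ in $L^2(B_2)$. The energy estimate for $w_\eps^\tau-w_\eps-\theta_\eps$ then gives, for fixed $\tau$,
\begin{equation}\label{split}
\nabla w_\eps^\tau=\nabla w_\eps+(\nabla g_\tau)(\cdot/\eps)+o(1)\quad\text{in }L^2(B_2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}]
(a) Let $(y_\eps,z_\eps)$ be a corrector pair on $B_1$, and let $\phi\in\D(B_1)$ be nonnegative with integral $1$. Testing $\Delta z_\eps-V_\eps y_\eps$ with $\eps\phi\,g_\tau(\cdot/\eps)$ gives
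\[
\int\phi\,y_\eps\,(Vg_\tau)(\cdot/\eps)=-\int\phi\,\nabla z_\eps\cdot(\nabla g_\tau)(\cdot/\eps)+o(1).
\]
By the Cauchy--Schwarz inequality, Lemma \ref{Lpair} and \eqref{spec},
\[
\langle Vg_\tau\rangle^2\le\M\langle|\nabla g_\tau|^2\rangle\le\M\langle Vg_\tau\rangle .
\]
Hence $\langle Vg_\tau\rangle\le\M$, and monotone convergence gives $\E(V)\le\M$.

(b) By Theorem \ref{T2}, $w_{\eps,4}\wto0$ in $H^1(B_4)$ and $|\nabla w_{\eps,4}|^2\to\M$ in $\D'(B_4)$. The function $w_{\eps,4}-w_\eps$ is harmonic in $B_2$. For any $\eta\in\D(B_2)$, its Dirichlet energy on $B_2$ is at most that of $(1-\eta)w_{\eps,4}$, which tends to $\M\int_{B_2}(1-\eta)^2$. This can be made arbitrarily small, so $\fint_{B_2}|\nabla w_\eps|^2\to\M$. Testing \eqref{w} with $\theta_\eps$ gives $\fint_{B_2}\nabla w_\eps\cdot(\nabla g_\tau)(\cdot/\eps)\to-\langle Vg_\tau\rangle$. By \eqref{split},
\[
\lim_{\eps\to0}\fint_{B_2}|\nabla w_\eps^\tau|^2=\M-2\langle Vg_\tau\rangle+\langle|\nabla g_\tau|^2\rangle .
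\]
By (a), $\E(V)$ is finite, and in particular $\sigma(\{0\})=0$. The right-hand side thus tends to $\M-\E(V)$ as $\tau\to0$.

(c) By \eqref{split}, there is a sequence $\tau\to0$ along which
\[
\limsup_{\eps\to0}\|\nabla w_\eps+(\nabla g_\tau)(\cdot/\eps)\|_{L^2(B_2)}\longrightarrow0 .
\]
Hence $\nabla w_\eps$ is bounded in $L^2(B_2)$ for small $\eps$, and $\langle|\nabla g_\tau|^2\rangle$ is bounded. The latter increases to $\M:=\int_{\xi\ne0}|\xi|^{-2}d\sigma$, which is therefore finite. For fixed $\tau$, the functions $(\nabla g_\tau)(\cdot/\eps)$ and $|\nabla g_\tau|^2(\cdot/\eps)$ converge weakly-$\star$ to $0$ and to $\langle|\nabla g_\tau|^2\rangle$. It follows that $w_\eps\wto0$ in $H^1(B_2)$ and $|\nabla w_\eps|^2\wto\M$ weakly in $L^1(B_2)$. By Lemma \ref{LL1}, $V$ homogenizes with constant $\M$. By (a), $\sigma(\{0\})=0$, and so $\M=\E(V)$.
\end{proof}

\subsection{Some particular cases}

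\begin{corol}
Let $V$ be a bounded, jointly measurable, stationary ergodic random field, with spectral measure $\sigma$. Almost surely, $V$ homogenizes if and only if it is stable and $\int|\xi|^{-2}d\sigma<\infty$. The constant is then equal to this integral.
\end{corol}

\begin{proof}
By the ergodic theorem and Fubini's theorem, $V$ almost surely has correlations, with measure $\sigma$. Necessity follows from Theorems \ref{T1} and \ref{T3}(a). Suppose that the integral is finite. As in \cite[Lemma 2.1]{BZ}, the spectral theorem shows that, in mean square, $\tau^2g_\tau\to0$ and $-\nabla g_\tau$ converges to a stationary field $F$. Then $V=\dv F$ and $\tau^2g_\tau=\dv(F+\nabla g_\tau)$. The energy estimate and the ergodic theorem give $\limsup_{\eps\to0}\fint_{B_2}|\nabla w_\eps^\tau|^2\le\mathbb E|F+\nabla g_\tau|^2$ almost surely. Taking $\tau=1/n$, we get $\E_0(V)=0$, and Theorem \ref{T3}(c) applies.
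\end{proof}

\begin{remark}\label{rem2}
Finite energy does not imply stability, even for almost periodic potentials. For a nonzero, nonnegative $\psi\in\D(\R^d)$,
\[
\int\big(|\nabla\psi|^2+(\Delta\psi)(1+\psi)^2\big)=-\int(1+2\psi)|\nabla\psi|^2<0 .
\]
Cutting off $1+\psi$ outside the support of $\psi$ shows that the operator $-\Delta+\Delta\psi$ is not nonnegative. This holds for every such $\psi$ if $d=2$, and for its large multiples if $d\ge3$. Replacing $\psi$ by a translate of $\psi(\cdot/r)$ with $r$ small, we find $\psi_j,u_j\in\D(Q)$ with
\[
\|\nabla\psi_j\|\le2^{-j},\qquad\|u_j\|=1,\qquad\int\big(|\nabla u_j|^2+(\Delta\psi_j)u_j^2\big)\le-j .
\]
Extend $\psi_j$ periodically and set $V=\sum_{j\ge1}N_j^{-1}(\Delta\psi_j)(\cdot/N_j)$. If $N_j$ grows fast enough, the series converges uniformly, and for $\eps=1/N_j$ the terms of index $i\neq j$ contribute at most $1$ to $\int V_\eps u_j^2$. Indeed those with $i<j$ are Laplacians of uniformly small functions, and those with $i>j$ are uniformly small. Thus $\lambda_1^\eps(Q)\le1-j$. On the other hand, the triangle inequality for the seminorm $\langle Vg_\tau\rangle^{1/2}$ gives $\E(V)\le1$.
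\end{remark}

\section{Homogenization results for sets of points}\label{sec:pts}

We work in a setting that covers both \eqref{lattice} and the examples needed for Theorem \ref{T5}. Let $K\subset\R^d$ be compact. Let $(\psi_\zeta)_{\zeta\in K}$ be uniformly bounded functions of zero integral, supported in a fixed cube and depending continuously on $\zeta$ in $L^1$. Write $\psi_\zeta=\dv b_\zeta$ as in Lemma \ref{Ldiv}. For $Z\in K^{\Z^d}$, set
\[
V_Z=\sum_k\psi_{Z_k}(\cdot-k),\qquad F_Z=\sum_kb_{Z_k}(\cdot-k),\qquad m(\zeta)=\int b_\zeta=-\int x\,\psi_\zeta .
\]
Then $V_Z=\dv F_Z$, the field $F_Z$ is bounded uniformly in $Z$, and $m$ is continuous. If $Z$ satisfies \eqref{A}, so does the sequence $m(Z)=(m(Z_k))_k$. We denote its average by $\overline m$, and $\alpha(m(Z))$ is defined by \eqref{alpha}.

The potential \eqref{lattice} corresponds to $\psi_\zeta=g_{per}1_Q+\varphi(\cdot-\zeta)$. In that case $m(\zeta)+\zeta\int\varphi$ is constant, so
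\begin{equation}\label{alpham}
\alpha(m(Z))=\Big(\int\varphi\Big)^2\alpha(Z).
\end{equation}

\subsection{Estimate of the low frequencies}

Let $\Gamma_\tau=\tau^2G_\tau=\tau^dG_1(\tau\,\cdot)$. If $V=\dv F$ with $F$ bounded, the energy estimate gives
\begin{equation}\label{low}
\fint_{B_2}|\nabla w_\eps^\tau|^2\le\fint_{B_{2/\eps}}|\Gamma_\tau*F|^2 .
\end{equation}

\begin{lemma}\label{Lbump}
Let $(h_i)$ be uniformly bounded functions of zero integral, supported in $B_A$. Let $(x_i)$ be a family with a uniformly bounded number of points in each unit ball. Then $\|\Gamma_\tau*\sum_ih_i(\cdot-x_i)\|_{L^\infty}\le C\tau$.
\end{lemma}

\begin{proof}
Since $\int h_i=0$, the Poincar\'e inequality in $L^1$ gives $|\Gamma_\tau*h_i(x)|\le C\int_{B_A(x)}|\nabla\Gamma_\tau|$. Summing the translates, we obtain the bound $C\|\nabla\Gamma_\tau\|_{L^1}=C'\tau$.
\end{proof}

\begin{prop}\label{Plow}
If $Z\in K^{\Z^d}$ satisfies \eqref{A}, then $V_Z$ has correlations and $\E_0(V_Z)\le\alpha(m(Z))$.
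\end{prop}

\begin{proof}
Fix $h\in\R^d$ and set $\Phi_l(\zeta,\zeta')=\int\psi_\zeta(x)\psi_{\zeta'}(x+h-l)\,dx$. These functions are continuous, and only finitely many are nonzero. For each ball $B$,
\[
\eps^d\int_{B/\eps}V_Z\,V_Z(\cdot+h)=\sum_l\eps^d\sum_{k\in B/\eps}\Phi_l(Z_k,Z_{k+l})+O(\eps)\longrightarrow|B|\sum_lC_{\Phi_l,l}.
\]
Indicator functions of balls span a dense subspace of $L^1$, so $V_Z$ has correlations.

Let $\tilde F=\sum_k(m(Z_k)-\overline m)1_Q(\cdot-k)$. By the same computation, its components have correlations. Let $\tilde\sigma$ be the sum of their spectral measures, and let $\tilde c_l$ be the average of $(m(Z_k)-\overline m)\cdot(m(Z_{k+l})-\overline m)$. Then
\[
\int e^{ih\cdot\xi}\,d\tilde\sigma(\xi)=\sum_l\tilde c_l\,|Q\cap(Q+l-h)| .
\]
Averaging over $h\in B_L$ and letting $L\to\infty$ gives $\tilde\sigma(\{0\})=\alpha(m(Z))$. By the last identity of \eqref{spec},
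\[
\langle|\Gamma_\tau*\tilde F|^2\rangle=\int\frac{\tau^4\,d\tilde\sigma(\xi)}{(\tau^2+|\xi|^2)^2}\longrightarrow\alpha(m(Z))\quad\text{as }\tau\to0 .
\]
Lemma \ref{Lbump}, applied to $h_k=b_{Z_k}-m(Z_k)1_Q$, gives $\|\Gamma_\tau*(F_Z-\overline m-\tilde F)\|_{L^\infty}\le C\tau$. We conclude by \eqref{low} with $F=F_Z-\overline m$.
\end{proof}

\subsection{Construction of potentials with two limits}

The space $K^{\Z^d}$ is compact and metrizable, and the shifts $(S_kY)_l=Y_{k+l}$ act on it. Probability measures on this space are given the weak topology. For a periodic sequence $Y$, let $P_Y$ be the uniform measure on its orbit and let $m_Y=\langle F_Y\rangle$, which is the average of $m(Y_k)$. Let $w_Y$ be the periodic solution of $\Delta w_Y=V_Y$ with mean zero, and set $E(Y)=\langle|\nabla w_Y|^2\rangle$. On any period cube, $\nabla w_Y=\Pi F_Y$, where $\Pi$ is the orthogonal projection onto gradients of periodic functions. The Calder\'on--Zygmund estimate on the torus is invariant under dilations, so
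\begin{equation}\label{CZ}
\langle|\nabla w_Y|^p\rangle\le C_p\qquad(1<p<\infty),
\end{equation}
with $C_p$ independent of $Y$ and of its period.

The next lemma is a version of the classical lamination formula (see \cite{Ta}). The direction of the layers affects the energy, but not the local statistics.

\begin{lemma}\label{Llam}
Let $Y^1,Y^2$ be periodic, $\theta\in(0,1)$, $n\in\Z^d\setminus\{0\}$ and $\omega=n/|n|$. There are periodic sequences $Y^{(N)}$ such that, as $N\to\infty$, $P_{Y^{(N)}}\to\theta P_{Y^1}+(1-\theta)P_{Y^2}$ and
\[
E(Y^{(N)})\to\theta E(Y^1)+(1-\theta)E(Y^2)+\theta(1-\theta)\big((m_{Y^1}-m_{Y^2})\cdot\omega\big)^2 .
\]
\end{lemma}

\begin{proof}
Let $N$ run through the common multiples of the two periods. For a $1$-periodic function $\beta$ on $\R$, write $\beta_N(x)=\beta(n\cdot x/N)$. Let $\chi$ be the $1$-periodic function equal to $1$ on $[0,\theta)$ and to $0$ on $[\theta,1)$. Set $Y^{(N)}_k=Y^1_k$ if $\chi_N(k)=1$, and $Y^{(N)}_k=Y^2_k$ otherwise. This sequence has period $N$. The points within a fixed distance of an interface have density $O(1/N)$. This proves the first assertion, and also
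\[
F_{Y^{(N)}}=\chi_NF_{Y^1}+(1-\chi_N)F_{Y^2}+o(1).
\]
Here and below, errors are measured in mean square on $(0,N)^d$.

For $Y=Y^1$ or $Y^2$, write $F_Y=\nabla w_Y+\dv\mathcal A+m_Y$, where $\mathcal A$ is a periodic skew-symmetric matrix field in $H^1_{loc}$. If $\beta$ is smooth, then
\[
\beta_N\nabla w_Y=\nabla(\beta_Nw_Y)+O(1/N),\qquad\beta_N\dv\mathcal A=\dv(\beta_N\mathcal A)+O(1/N),
\]
and $\dv(\beta_N\mathcal A)$ is divergence free. The field $(\beta_N-\int_0^1\beta)(m_Y\cdot\omega)\omega$ is the gradient of a periodic function, and its difference with $\beta_Nm_Y$ is divergence free. Hence
\[
\Pi(\beta_NF_Y)=\beta_N\nabla w_Y+\Big(\beta_N-\int_0^1\beta\Big)(m_Y\cdot\omega)\omega+o(1).
\]
Since $F_Y$ and $\nabla w_Y$ are bounded, this extends by density to all $\beta\in L^2(0,1)$. Taking $\beta=\chi$ and $\beta=1-\chi$, we obtain
\[
\nabla w_{Y^{(N)}}=\chi_N\nabla w_{Y^1}+(1-\chi_N)\nabla w_{Y^2}+(\chi_N-\theta)\big((m_{Y^1}-m_{Y^2})\cdot\omega\big)\omega+o(1).
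\]
We take the mean square. The cross terms tend to $0$, because $\chi(1-\chi)=0$ and because each $\nabla w_{Y^i}$ has a fixed period and mean zero. The three squares give the stated limit.
\end{proof}

\begin{prop}\label{Ptwo}
Let $Z\in K^{\Z^d}$ satisfy \eqref{A}, with $\alpha(m(Z))>0$. There is a sequence $Z'\in K^{\Z^d}$ that satisfies \eqref{A} with the same constants and such that $V_{Z'}$ has two limits. Moreover, there is a probability measure $P$ such that, for every continuous $\Psi$ on $K^{\Z^d}$ and every ball $B$,
\begin{equation}\label{generic}
\lim_{\eps\to0}\frac{\eps^d}{|B|}\sum_{k\in B/\eps}\Psi(S_kZ')=\int\Psi\,dP .
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1: two phases.} Let $P$ be a cluster point of $|B_L|^{-1}\sum_{|k|\le L}\delta_{S_kZ}$ as $L\to\infty$. It is a shift-invariant probability measure, and $\int\Phi(Y_0,Y_l)\,dP(Y)=C_{\Phi,l}$. Let $m^*$ be the conditional expectation of $m(Y_0)$ with respect to the invariant sets. By the mean ergodic theorem,
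\[
\int|m^*-\overline m|^2\,dP=\alpha(m(Z))>0 .
\]
Since $m^*-\overline m$ has mean zero, the set where a suitable component of it is positive has probability $\theta\in(0,1)$. This set is invariant. Conditioning on it and on its complement, we write $P=\theta P_1+(1-\theta)P_2$. The measures $P_i$ are invariant, and the vectors $m_i=\int m(Y_0)\,dP_i$ are distinct.

\textbf{Step 2: periodic approximation.} Every invariant probability measure $P'$ is a limit of measures $P_Y$. This is classical for $d=1$ \cite{Pa}, and we recall an argument. The closure of $\{P_Y\}$ is convex by Lemma \ref{Llam}. It therefore contains $\int P_{Y^{[L]}}\,dP'(Y)$, where $Y^{[L]}$ is the periodic extension of the restriction of $Y$ to $[0,L)^d$. These measures converge to $P'$ as $L\to\infty$.

For $i=1,2$, choose periodic sequences $Y^{i,j}$ with $P_{Y^{i,j}}\to P_i$ as $j\to\infty$. Then $m_{Y^{i,j}}\to m_i$. By \eqref{CZ}, we may assume that $E(Y^{i,j})$ has a limit $E_i$. Since $d\ge2$, there are rational directions $\omega_\pm$ with $|(m_1-m_2)\cdot\omega_-|<|(m_1-m_2)\cdot\omega_+|$. The two numbers
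\[
\M_\pm=\theta E_1+(1-\theta)E_2+\theta(1-\theta)\big((m_1-m_2)\cdot\omega_\pm\big)^2
\]
are thus distinct. We apply Lemma \ref{Llam} to $Y^{1,j}$ and $Y^{2,j}$, in the direction $\omega_+$ for even $j$ and $\omega_-$ for odd $j$, with $N=N_j$ large enough. We obtain sequences $Z^j$ of period $N_j$ such that $P_{Z^j}\to P$, while $E(Z^j)\to\M_+$ along even $j$ and $E(Z^j)\to\M_-$ along odd $j$.

\textbf{Step 3: gluing.} For $j\ge2$, choose radii with $R_j\ge jN_j$ and $R_{j+1}\ge j^2R_j$. Set $Z'_k=Z^j_k$ for $R_j\le|k|<R_{j+1}$, and choose $Z'_k\in K$ arbitrarily for $|k|<R_2$.

Fix a ball $B$ and $r>0$. For small $\eps$, the set $(B\setminus B_r)/\eps$ meets at most two of these annuli. Their indices $j$ tend to infinity as $\eps\to0$, and $\eps N_j\le\eps R_j/j\le C/j$. We tile the part of the set lying in the $j$-th annulus by period cubes of $Z^j$. The incomplete cubes contribute $O(\eps N_j)$ to the left-hand side of \eqref{generic}. Each interior cube has average $\int\Psi\,dP_{Z^j}+o(1)=\int\Psi\,dP+o(1)$. The part $B_r/\eps$ contributes $O(r^d)$. Letting $r\to0$ proves \eqref{generic}. In particular $Z'$ satisfies \eqref{A} with the same constants as $Z$.

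\textbf{Step 4: the two limits.} Let $V=V_{Z'}$, $\eps_j=1/(jR_j)$ and $z_j=\eps_jw_{Z^j}(\cdot/\eps_j)$. Fix $R>0$. The function $z_j$ has mean zero and period $\eps_jN_j\le j^{-2}$. By \eqref{CZ}, for every $1<p<\infty$,
\[
z_j\wto0\ \text{ in }W^{1,p}(B_R),\qquad z_j\to0\ \text{ in }L^\infty(B_R),\qquad|\nabla z_j|^2-E(Z^j)\wto0\ \text{ in }L^p(B_R).
\]
For large $j$, the uniformly bounded field $r_j=(F_{Z'}-F_{Z^j})(\cdot/\eps_j)$ vanishes on $B_R\setminus B_{2/j}$. Hence $r_j\to0$ in $L^p(B_R)$. We have $V_{\eps_j}=\Delta z_j+\dv r_j$, and
\[
V_{\eps_j}z_j=\dv\big(z_j(\nabla z_j+r_j)\big)-|\nabla z_j|^2-r_j\cdot\nabla z_j=-E(Z^j)+o(1)\quad\text{in }H^{-1}(B_R).
\]
Thus $(1,z_j)$ is a corrector pair with constant $\M_+$ along even $j$, and with constant $\M_-$ along odd $j$. Since $V=\dv F_{Z'}$ is stable, Lemmas \ref{Lcomp} and \ref{Lpair} conclude.
\end{proof}

\subsection{Proofs of Theorems \ref{T4} and \ref{T5}}

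\begin{proof}[Proof of Theorem \ref{T4}]
Let $K$ be the closure of the range of $Z$. In case (a), \eqref{alpham} and Proposition \ref{Plow} show that $V$ has correlations and that $\E_0(V)=0$. Since $V=\dv F_Z$ is stable, Theorem \ref{T3}(c) applies, and Theorem \ref{T2} gives \eqref{GLcor}. Case (b) follows from \eqref{alpham} and Proposition \ref{Ptwo}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Suppose that $\int\varphi=0$ and $\int x\varphi=0$, and let $X$ be admissible. By Lemma~\ref{Ldiv}, $\varphi=\dv b$ with $\int b=0$. Then $V_X=\dv F$, where $F=\sum_{x\in X}b(\cdot-x)$ is bounded, so $V_X$ is stable. Lemma \ref{Lbump} and \eqref{low} give $\E_0(V_X)=0$. As in Proposition \ref{Plow}, the correlations of $V_X$ exist by \eqref{adm}, with $n=1$ and $\Phi(y)=\int\varphi(x)\varphi(x+h-y)\,dx$. Theorem \ref{T3}(c) gives the first assertion.

For the second, let $a=e_1/4$ and $K=\{a,-a\}$, and let $Z$ be the sequence \eqref{slow}. Then $\alpha(m(Z))=\frac14|m(a)-m(-a)|^2$.

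If $\int\varphi\ne0$, take $\psi_\zeta=\varphi(\cdot-\zeta)-(\int\varphi)1_Q$, so that $m(a)-m(-a)=-2a\int\varphi\neq0$. With $Z'$ given by Proposition \ref{Ptwo}, set $X=\{k+Z'_k:k\in\Z^d\}$, which has density $1$.

If $\int\varphi=0$ and $\int x\varphi\ne0$, take $\psi_{-a}=\varphi$ and $\psi_a=\varphi+\varphi(\cdot-a)$, so that $m(a)-m(-a)=-\int x\varphi\neq0$. With $Z'$ given by Proposition \ref{Ptwo}, set $X=\Z^d\cup\{k+a:Z'_k=a\}$.

In both cases $X$ is uniformly discrete and relatively dense. In \eqref{adm}, the contribution of the points $x_0$ attached to a site $k$ is a fixed function of finitely many coordinates of $S_kZ'$. So \eqref{generic} shows that $X$ is admissible. Finally $V_X=V_{Z'}$, which has two limits.
\end{proof}

We end with the scope of these results. They are qualitative, and the necessity statements concern homogenization on all balls, with a constant effective potential. For a general $V$, the stability condition in Theorem \ref{T1} remains a spectral condition. Remarks \ref{rem1} and \ref{rem2} show that it follows neither from the existence of a corrector pair nor from the finiteness of $\E(V)$. It holds automatically for the potentials \eqref{lattice}, and it is contained in the explicit criterion of Theorem \ref{T2} when both signs of $V$ are considered.

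\begin{thebibliography}{99}

\bibitem{BZ} G. Bal and N. Zhang, \emph{Homogenization of elliptic equations with large random potential}, arXiv:1311.6040.

\bibitem{BLP} A. Bensoussan, J.-L. Lions and G. Papanicolaou, \emph{Asymptotic Analysis for Periodic Structures}, North-Holland, 1978.

\bibitem{BLL} X. Blanc, C. Le Bris and P.-L. Lions, \emph{A definition of the ground state energy for systems composed of infinitely many particles}, Comm. Partial Differential Equations 28 (2003), 439--475.

\bibitem{Bo} D. I. Borisov, \emph{Homogenization for operators with arbitrary perturbations in coefficients}, arXiv:2206.09331.

\bibitem{GL} R. Goudey and C. Le Bris, \emph{Linear elliptic homogenization for a class of highly oscillating non-periodic potentials}, SIAM J. Math. Anal.; arXiv:2205.15600 (whose numbering we use).

\bibitem{HL} M. Huesmann and T. Lebl\'e, \emph{The link between hyperuniformity, Coulomb energy, and Wasserstein distance to Lebesgue for two-dimensional point processes}, arXiv:2404.18588.

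\bibitem{MV} V. G. Maz'ya and I. E. Verbitsky, \emph{Infinitesimal form boundedness and Trudinger's subordination for the Schr\"odinger operator}, Invent. Math. 162 (2005), 81--136; arXiv:math/0406050.

\bibitem{PV} G. Papanicolaou and S. R. S. Varadhan, \emph{Boundary value problems with rapidly oscillating random coefficients}, in Random Fields (Esztergom, 1979), North-Holland, 1981, 835--873.

\bibitem{Pa} K. R. Parthasarathy, \emph{On the category of ergodic measures}, Illinois J. Math. 5 (1961), 648--656.

\bibitem{Ta} L. Tartar, \emph{The General Theory of Homogenization}, Lecture Notes of the Unione Matematica Italiana 7, Springer, 2009.

\end{thebibliography}

\end{document}
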